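\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\FP}{\ensuremath{\mathrm{FP}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Exp}{E}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Inapproximability of Stationary Nash Equilibria in\\
Discounted Perfect Information Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
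  We determine how well stationary Nash equilibria of discounted perfect information stochastic games can be approximated in polynomial time. With rewards in $[0,1]$, every strategy profile is a $1$-Nash equilibrium. We prove that for \emph{every} $\eps<1$ there is a discount factor $\gamma<1$ for which computing a stationary $\eps$-Nash equilibrium is \PPAD-complete, already for two players with two actions per state. Hardness was previously known for $\eps$ up to about $6\times10^{-4}$. The discount factor has to approach~$1$ together with $\eps$, and our dependence of $1-\gamma$ on $1-\eps$ is optimal up to a polynomial. The proof rests on a gap amplification theorem that applies to all discounted stochastic games and adds neither players nor actions. In contrast, if the equilibrium condition is imposed from only one initial state, we show that $\eps=\frac12$ is achievable in polynomial time for two players.
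\end{abstract}

\section{Introduction}

In a stochastic game, as defined by Shapley~\cite{Shapley}, play moves among finitely many states. The actions chosen in the current state determine a reward for each player and a distribution for the next state, and future rewards are discounted by a factor $\gamma<1$. A strategy is \emph{stationary} if it depends only on the current state. Fink~\cite{Fink} and Takahashi~\cite{Takahashi} showed that some profile of stationary strategies is a Nash equilibrium from all initial states at once. Such profiles, also called Markov perfect equilibria, are the standard solution concept for these games. A game has \emph{perfect information} if only one player has a choice to make in each state. Even two such players may need to randomize, as an example of Zinkevich, Greenwald, and Littman~\cite{ZGL} shows.

For games in strategic form, exact equilibria are hard to compute~\cite{DGP,CDT}, and much effort has gone into finding out which approximations are feasible. Normalize payoffs to $[0,1]$, and call a profile an $\eps$-Nash equilibrium if no player gains more than $\eps$ by deviating. For two players, polynomial time algorithms reach any $\eps>\frac13$~\cite{DFM}, and recently $\eps\approx0.31$~\cite{LiLi}. Every constant $\eps>0$ can be reached in quasi-polynomial time~\cite{LMM}, which Rubinstein~\cite{Rubinstein} proved to be essentially necessary for small $\eps$, assuming the exponential time hypothesis (ETH) for \PPAD. For $n$ players, $\eps=1-\frac1n$ is easy~\cite{BGR,HRS}. Deng, Li, Wang, and Zhang~\cite{DLWZ} recently amplified Rubinstein's lower bound to every $\eps<1$. Their reduction increases the number of players as $\eps$ approaches~$1$, which in view of the bound $1-\frac1n$ cannot be avoided.

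For discounted stochastic games, computing a stationary $\eps$-Nash equilibrium belongs to \PPAD~\cite{DLMWY,JMS}. Jin, Muthukumar, and Sidford~\cite{JMS} and Daskalakis, Golowich, and Zhang~\cite{DGZ} showed that it is \PPAD-hard for a sufficiently small constant $\eps$ under perfect information, in the latter work with only two players. Farina et al.~\cite{FKPP} obtained hardness at a small constant for coarse correlated equilibria of single-controller games. Hansen and Nie~\cite{HN} placed exact equilibria of two-player perfect information games in \PPAD. By a reduction from \textsc{Pure-Circuit}~\cite{DFHM} they also gave an explicit range of hardness, $\eps<(3-2\sqrt2)/288\approx6\times10^{-4}$ at $\gamma=\frac12$, and asked for this bound to be improved. We know of no larger constant for perfect information games, and of no polynomial time algorithm that guarantees a constant $\eps<1$ for all discount factors. The lower bounds thus left room for an algorithm that brings two players within $0.001$ of equilibrium in every perfect information game.

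\subsection{Our Results}

We show that, unless $\PPAD\subseteq\FP$, no constant $\eps<1$ can be guaranteed in polynomial time.

\begin{enumerate}
\item For every $\eps<1$, computing a stationary $\eps$-Nash equilibrium of a two-player perfect information game is \PPAD-complete at every fixed discount factor with $1-\gamma\le c(1-\eps)^{10}$, where $c>0$ is an absolute constant (Theorem~\ref{thm:main}). The players may be assumed to alternate and to have at most two actions per state, and all rewards are $0$ or $1$. In particular, it is hard to secure each player even one percent of her best response payoff from every state. The myopic profile is always a $\gamma$-Nash equilibrium (Proposition~\ref{prop:myopic}), so the exponent $10$ cannot be lowered below $1$.

\item We derive this from a general gap amplification theorem (Theorem~\ref{thm:amplification}). For all fixed $\rho,\delta>0$, it reduces computing a stationary $\rho$-Nash equilibrium of any $n$-player stochastic game to computing a stationary $(1-\delta)$-Nash equilibrium of another $n$-player game with the same action sets. Besides Theorem~\ref{thm:main}, it gives a quasi-polynomial lower bound for every $\eps<1$ in two-player simultaneous-move games with a constant number of states, assuming ETH for \PPAD\ (Corollary~\ref{cor:states}). It also gives two-player perfect information games without a pure stationary $\eps$-Nash equilibrium, for every $\eps<1$ (Corollary~\ref{cor:pure}).

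\item We locate the source of the hardness in the need to serve several initial states with one profile. From a single initial state, a stationary $(1-\frac1n)$-Nash equilibrium of an $n$-player perfect information game can be found by linear programming (Proposition~\ref{prop:single}). Assuming the PCP conjecture for \PPAD, a constant number of initial states already makes every $\eps<1$ hard for two players (Corollary~\ref{cor:initial}).
\end{enumerate}

The earlier hardness proofs simulate a circuit gate by gate, and a player who errs at a gate loses a small constant. We instead treat a hard game as a black box and arrange for such losses to add up. We replace its rewards by random exits into other copies of the game, so that a deviating player can profit in many copies in turn. The difficulty is that the game being played in a copy then depends on the strategies used in the copies below it, which the reduction does not control. Those strategies might, for instance, make all exits equally good, or align the interests of the players, and the copy would no longer be hard.

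We therefore include every way of wiring the exits from a finite family, and prove that some wiring always works. To each state we attach a point of $\RR^{2n}$ that records both the payoffs and the best response payoffs. Random transitions give access to the convex hull of these points. Our main tool (Proposition~\ref{prop:simplex}) says that if no player can gain more than $1-\delta$, then this hull has an almost flat piece of boundary on which the best response payoffs vary in all $n$ directions. A copy wired to that piece is a faithful miniature of the hard game. Unless it is solved, it yields a point outside the hull, and a potential function shows that the hull can grow in this way only a bounded number of times.

Some ingredients have classical origins. Trading rewards and discounting for random termination is standard, see e.g.\ Zwick and Paterson~\cite{ZP}. Reasoning about sets of continuation payoffs goes back to Abreu, Pearce, and Stacchetti~\cite{APS}, and our Lipschitz parametrization of a convex boundary is in the spirit of Minty~\cite{Minty}. The closest result in aim is the amplification theorem of~\cite{DLWZ}, which works by a different mechanism, namely repeated filtering of a large population of players.

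\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, $e_1,\dots,e_n$ for the unit vectors of $\RR^n$, and $\one$ for their sum.

\subsection{Stochastic Games}

An $n$-player stochastic game $\Gamma$ has a finite set of states $S$. Player $i$ has a finite set $A_i(k)$ of actions in state $k$. If the action profile $a$ is played in $k$, then player $i$ receives the reward $u_i(k,a)\in[0,1]$, and the next state is $l$ with probability $q(l\mid k,a)$. As input to an algorithm, these numbers are rational and listed explicitly. The game has \emph{perfect information} if every state has a \emph{controlling} player such that all other players have a single action there. A state is \emph{absorbing} if it has a single action profile and play never leaves it.

A behavioral strategy chooses a distribution over actions as a function of the history of play. For a discount factor $0\le\gamma<1$, the payoff of player $i$ under a profile $\sigma$ of such strategies, when play $(k^1,a^1,k^2,a^2,\dots)$ starts in $k^1=k$, is
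\[
  V_i^\gamma(k,\sigma)=\Exp\Bigl[(1-\gamma)\sum_{t\ge1}\gamma^{t-1}u_i(k^t,a^t)\Bigr]\in[0,1]\enspace.
\]
A \emph{stationary} profile $x$ is given by a distribution $x_i(k)$ on $A_i(k)$ for each $i$ and $k$. We write $x(k)$ for the product of these distributions. The \emph{best response payoff} of player $i$ is
\[
  B_i^\gamma(k,x)=\sup_{\sigma_i}V_i^\gamma\bigl(k,(\sigma_i,x_{-i})\bigr)\enspace,
\]
where $\sigma_i$ ranges over all behavioral strategies. For a nonempty set $I\subseteq S$, the profile $x$ is a \emph{$\gamma$-discounted $\eps$-Nash equilibrium from $I$} if $B_i^\gamma(k,x)-V_i^\gamma(k,x)\le\eps$ for all players $i$ and all $k\in I$. When $I=S$ we omit ``from $I$''. This is the notion studied in~\cite{HN}, and is called a perfect equilibrium in~\cite{DGZ}.

By the theory of Markov decision processes~\cite[Chapter~6]{Puterman}, the functions $V_i=V_i^\gamma(\cdot,x)$ and $B_i=B_i^\gamma(\cdot,x)$ are the unique solutions of
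\begin{align}
  V_i(k)&=\Exp_{a\sim x(k)}\Bigl[(1-\gamma)u_i(k,a)+\gamma\sum_l q(l\mid k,a)V_i(l)\Bigr]\enspace,\label{eq:V}\\
  B_i(k)&=\max_{a_i\in A_i(k)}\ \Exp_{a_{-i}\sim x_{-i}(k)}\Bigl[(1-\gamma)u_i(k,a)+\gamma\sum_l q(l\mid k,a)B_i(l)\Bigr]\enspace.\label{eq:B}
\end{align}
Both can be computed by linear programming. Hence one can test in polynomial time whether a given stationary profile is an $\eps$-Nash equilibrium from $I$.

\subsection{Signatures}

Fix a stationary profile $x$. The \emph{signature} of a state $k$ is the pair of vectors
\[
  \Bigl(\bigl(V_i^\gamma(k,x)\bigr)_{i=1}^n,\ \bigl(B_i^\gamma(k,x)\bigr)_{i=1}^n\Bigr)\in[0,1]^n\times[0,1]^n\enspace.
\]
The signature of a distribution over states is the corresponding average of signatures. We denote points of $[0,1]^n\times[0,1]^n$ by $w=(v,b)$. An absorbing state with reward vector $v$ has signature $(v,v)$.

\section{Gap Amplification in $n$-player games}

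In this section the games need not have perfect information. We prove the following theorem.

\begin{theorem}\label{thm:amplification}
  Fix $n\ge2$ and rational numbers $\rho,\delta\in(0,1)$ and $\beta,\gamma\in[0,1)$ such that
  \begin{equation}\label{eq:parameters}
    1-\gamma\le\frac{1-\beta}{12m^2}\enspace,\qquad\text{where}\qquad
    m=\left\lceil\frac{27n^3(18n)^n}{\rho\,\delta^{2n+1}}\right\rceil\enspace.
  \end{equation}
  Given an $n$-player stochastic game $\Gamma$ with states $S$ and a nonempty set $I\subseteq S$, one can construct in polynomial time an $n$-player stochastic game $\Gamma'$ with the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item The states of $\Gamma'$ are $2^n$ absorbing states and at most $2(W|I|)^{T}$ copies of $S$, where $T=m^{n+2}$ and $W$ depends only on $n$ and $m$. Each copy of a state has the action sets of that state. Rewards are $0$ outside the absorbing states, and $0$ or $1$ in them.
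  \item Let $I'$ be the set of all copies of states in $I$. If $x$ is a stationary $\gamma$-discounted $(1-\delta)$-Nash equilibrium of $\Gamma'$ from $I'$, then the restriction of $x$ to some copy of $S$ is a $\beta$-discounted $\rho$-Nash equilibrium of $\Gamma$ from $I$.
  \end{enumerate}
\end{theorem}

A copy as in (ii) is found by testing all of them, so this is a polynomial time reduction. By (i), if $\Gamma$ has perfect information, then so does $\Gamma'$.

\subsection{Copies with Exits}

Condition~\eqref{eq:parameters} implies $\beta<\gamma$. Let
\[
  \theta=\frac{\gamma-\beta}{1-\beta}\enspace,\qquad\text{so that}\qquad 1-\theta=\frac{1-\gamma}{1-\beta}\le\frac1{12m^2}\enspace.
\]
For a state $k$ and an action profile $a$ of $\Gamma$, define a distribution on $\{0,\dots,n\}$ by $\pi_j(k,a)=u_j(k,a)/n$ for $j\ge1$ and $\pi_0(k,a)=1-\sum_{j\ge1}\pi_j(k,a)$.

\begin{definition}\label{def:copy}
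  Let $L_0,\dots,L_n$ be distributions over the states of some game. To \emph{add a copy of $\Gamma$ with exits $L_0,\dots,L_n$} is to add a new state for each $k\in S$, with the action sets of $k$ and with all rewards $0$. When $a$ is played in the copy of $k$, play moves to the copy of $l$ with probability $\frac\beta\gamma\,q(l\mid k,a)$, and to a state drawn from $L_j$ with probability $(1-\frac\beta\gamma)\,\pi_j(k,a)$.
\end{definition}

Suppose that exit $j$ raises the best response payoff of player $j$ by a fixed amount over exit $0$, and leaves those of the other players unchanged. The next lemma shows that a deviating player then faces a scaled version of $\Gamma$. No assumption on the actual payoffs at the exits is needed.

\begin{lemma}\label{lem:copy}
  Let $x$ be a stationary profile of a $\gamma$-discounted game that contains a copy of $\Gamma$ with exits $L_0,\dots,L_n$. Let $y$ be the restriction of $x$ to the copy, regarded as a profile of $\Gamma$. Let $w^j=(v^j,b^j)\in[0,1]^{2n}$, for $j=0,\dots,n$, and $\ell>0$ be such that $b^j=b^0+\ell e_j$ for $j\ge1$, and such that the signature of each $L_j$ is within $\eta$ of $w^j$ in the maximum norm.

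  Then for every $k\in S$ there is $(\bar v,\bar b)\in\conv\{w^0,\dots,w^n\}$ such that the point
  \[
    w^*=\Bigl(\bar v,\ \bar b+\frac\ell n\,r\Bigr)\enspace,\qquad\text{where } r_i=B_i^\beta(k,y)-V_i^\beta(k,y)\enspace,
  \]
  lies in $[0,1]^{2n}$ and is within $\eta+1-\theta$ of the signature of the copy of $k$ in the maximum norm.
\end{lemma}

\begin{proof}
  Write $V_i=V_i^\beta(\cdot,y)$ and $B_i=B_i^\beta(\cdot,y)$ for the payoffs in $\Gamma$. Let $(V'(k),B'(k))$ be the signature of the copy of $k$, and let $(\hat v^j,\hat b^j)$ be the signature of $L_j$. Since $\gamma(1-\frac\beta\gamma)=\theta(1-\beta)$, Equations~\eqref{eq:V} and~\eqref{eq:B} for the states of the copy read
  \begin{align*}
    V_i'(k)&=\Exp_{a\sim y(k)}\Bigl[\theta(1-\beta)\sum_{j=0}^n\pi_j(k,a)\hat v^j_i+\beta\sum_l q(l\mid k,a)V_i'(l)\Bigr]\enspace,\\
    B_i'(k)&=\max_{a_i}\Exp_{a_{-i}\sim y_{-i}(k)}\Bigl[\theta(1-\beta)\sum_{j=0}^n\pi_j(k,a)\hat b^j_i+\beta\sum_l q(l\mid k,a)B_i'(l)\Bigr]\enspace.
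  \end{align*}
  The right-hand sides are $\beta$-contractions in the maximum norm. Replacing each $(\hat v^j,\hat b^j)$ by $(v^j,b^j)$ changes them by at most $(1-\beta)\eta$, and so moves their fixed points by at most $\eta$. We solve the two systems after this replacement.

  Let $p_j(k)=V_j(k)/n$ for $j\ge1$ and $p_0(k)=1-\sum_{j\ge1}p_j(k)$. These numbers form a probability distribution. By Equation~\eqref{eq:V} for $\Gamma$, they satisfy
  \[
    p_j(k)=\Exp_{a\sim y(k)}\Bigl[(1-\beta)\pi_j(k,a)+\beta\sum_l q(l\mid k,a)p_j(l)\Bigr]\qquad(j=0,\dots,n)\enspace.
  \]
  Hence the first system is solved by $\theta\sum_jp_j(k)v_i^j$. In the second system we have $\sum_j\pi_j(k,a)b^j_i=b^0_i+\frac\ell n u_i(k,a)$. By Equation~\eqref{eq:B} for $\Gamma$, it is therefore solved by $\theta\bigl(b^0_i+\frac\ell nB_i(k)\bigr)$.

  Now let $(\bar v,\bar b)=\sum_jp_j(k)w^j$. Then $\bar b=b^0+\frac\ell nV(k)$, and so $w^*=\bigl(\bar v,\,b^0+\frac\ell nB(k)\bigr)$. The $i$th coordinate of the second vector lies between $b^0_i$ and $b^i_i$, which shows that $w^*\in[0,1]^{2n}$. The solution found above is $\theta w^*$, and $\|w^*-\theta w^*\|_\infty\le1-\theta$.
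\end{proof}

\subsection{Convex Sets of Signatures}

We next show that exits of the required form can always be found, and moreover close to the boundary of the set of available signatures.

\begin{definition}
  A set $K\subseteq[0,1]^n\times[0,1]^n$ is \emph{$\delta$-admissible} if it is compact and convex, contains $(z,z)$ for every $z\in[0,1]^n$, and every $(v,b)\in K$ satisfies $v_i\le b_i\le v_i+1-\delta$ for all $i$.
\end{definition}

Define the constants
\[
  \kappa=\frac{\delta^2}{27n}\qquad\text{and}\qquad\lambda=\frac{\delta^{2n-1}}{(18n)^n}\enspace,
\]
and for $z\in[0,1]^n$ let
\[
  f_z(v,b)=\|v-z\|^2+\kappa\,\|b-2\cdot\one\|^2\qquad\text{and}\qquad\Phi_K(z)=\min_{w\in K}f_z(w)\enspace.
\]
Thus $f_z$ mainly asks for payoffs close to $z$, and to a lesser degree for large best response payoffs. If $K$ is $\delta$-admissible, then
\begin{equation}\label{eq:Phi}
  0\le\Phi_K(z)\le f_z(z,z)\le4n\kappa<n\enspace.
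\end{equation}
Divide $[0,1]^n$ into $m^n$ closed cubes of side $1/m$, called \emph{cells}, and let $Z$ be the set of their centers.

\begin{proposition}\label{prop:simplex}
  For every $\delta$-admissible set $K$ there are $z\in Z$ and points $w^j=(v^j,b^j)\in K$, for $j=0,\dots,n$, such that
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $b^j=b^0+\frac\lambda m e_j$ for $j=1,\dots,n$, and
  \item $f_z(w)\le\Phi_K(z)+\frac n{2m^2}$ for every $w\in\conv\{w^0,\dots,w^n\}$.
  \end{enumerate}
\end{proposition}

What matters is that the spread in (a) is of order $1/m$, while the loss in (b) is of order $1/m^2$.

\begin{proof}
  The value $f_z(w)$ is the squared distance from $w$ to $(z,2\cdot\one)$ in the inner product norm $(\|v\|^2+\kappa\|b\|^2)^{1/2}$. It therefore has a unique minimizer $P(z)=(v(z),b(z))$ on $K$, the projection of $(z,2\cdot\one)$ onto $K$. Projection onto a closed convex set is nonexpansive, so for all $z,z'\in[0,1]^n$,
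  \begin{equation}\label{eq:Lipschitz}
    \|v(z)-v(z')\|^2+\kappa\|b(z)-b(z')\|^2\le\|z-z'\|^2\enspace.
  \end{equation}

  \emph{The image of $b(\cdot)$ contains a cube.} Since $\|b(z)-2\cdot\one\|^2\ge n$, Equation~\eqref{eq:Phi} gives $\|v(z)-z\|^2\le3n\kappa=(\delta/3)^2$. By admissibility,
  \begin{align*}
    z_i=0\quad&\Longrightarrow\quad b_i(z)\le v_i(z)+1-\delta\le1-\tfrac23\delta\enspace,\\
    z_i=1\quad&\Longrightarrow\quad b_i(z)\ge v_i(z)\ge1-\tfrac13\delta\enspace.
  \end{align*}
  The Poincar\'e--Miranda theorem (see~\cite{Kulpa}) states that a continuous map $g\colon[0,1]^n\to\RR^n$ has a zero if, for every $i$, we have $g_i\le0$ on the face $z_i=0$ and $g_i\ge0$ on the face $z_i=1$. It applies to $g(z)=b(z)-b'$ for every $b'\in[1-\frac23\delta,1-\frac13\delta]^n$. Hence the image of $b(\cdot)$ contains this cube, which has volume $(\delta/3)^n$.

  \emph{Proof of (a).} It follows that for some cell $C$ the compact set $b(C)$ has volume at least $(\delta/3m)^n$. Let $M=\conv b(C)$. By Equation~\eqref{eq:Lipschitz}, the diameter of $M$ is at most
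  \[
    \frac{\sqrt n}{m\sqrt\kappa}=\frac{\sqrt{27}\,n}{\delta m}\le d:=\frac{6n}{\delta m}\enspace.
  \]
  For $j=1,\dots,n$ let $M_j$ be the set of $b\in M$ with $b+\frac\lambda me_j\notin M$. Since $M$ is convex, each line parallel to $e_j$ meets $M_j$ in a set of length at most $\lambda/m$. The projection of $M$ along $e_j$ lies in a cube of side $d$. The total volume of $M_1,\dots,M_n$ is thus at most
  \[
    n\cdot\frac\lambda m\cdot d^{\,n-1}=\frac16\Bigl(\frac\delta{3m}\Bigr)^n\enspace,
  \]
  which is less than the volume of $M$. Choose $b^0\in M$ outside all the sets $M_j$. Then $b^j=b^0+\frac\lambda me_j$ lies in $M$ for each $j\ge1$. Every point of $M$ is the second component of a point of $\conv P(C)\subseteq K$, so we may choose $w^j=(v^j,b^j)\in\conv P(C)$ for $j=0,\dots,n$.

  \emph{Proof of (b).} Let $z$ be the center of $C$ and let $z'\in C$. We have $f_z(v,b)-f_{z'}(v,b)=2\langle v,z'-z\rangle+\|z\|^2-\|z'\|^2$, and hence
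  \[
    f_z(P(z'))-f_z(P(z))=\bigl[f_{z'}(P(z'))-f_{z'}(P(z))\bigr]+2\langle v(z')-v(z),\,z'-z\rangle\enspace.
  \]
  The term in brackets is at most $0$, because $P(z')$ minimizes $f_{z'}$. By Equation~\eqref{eq:Lipschitz}, the last term is at most $2\|z'-z\|^2\le n/(2m^2)$. So the inequality in (b) holds on $P(C)$. As $f_z$ is convex, it holds on all of $\conv P(C)$.
\end{proof}

\subsection{Proof of Gap Amplification}

We now prove Theorem~\ref{thm:amplification}. The exits supplied by Proposition~\ref{prop:simplex} depend on the equilibrium, which is not known when the game is built. We therefore provide for every choice, up to rounding.

\paragraph{The game $\Gamma'$.}
Let $T=m^{n+2}$ and $D=24nm^2$. A \emph{lottery} over a set of states is a distribution that is supported on at most $2n+1$ of them and whose probabilities are multiples of $1/D$.

We build $\Gamma'$ in $T$ stages, along with families $\calR_0,\dots,\calR_T$ of sets of states, which we call \emph{pools}. At the start there is one absorbing state for each reward vector in $\{0,1\}^n$. These states form the pool $R_0$, and $\calR_0=\{R_0\}$. In stage $t=0,\dots,T-1$ we do the following for every pool $R\in\calR_t$ and every tuple $L=(L_0,\dots,L_n)$ of lotteries over $R$.
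\begin{itemize}
\item We add a copy of $\Gamma$ with exits $L_0,\dots,L_n$, and denote its states by $k_{R,L}$, for $k\in S$.
\item For every $k\in I$, we put the pool $R\cup\{k_{R,L}\}$ into $\calR_{t+1}$.
\end{itemize}

A pool has at most $2^n+T$ states, so the number of tuples $L$ over a pool is at most
\[
  W=\bigl((2^n+T)(D+1)\bigr)^{(2n+1)(n+1)}\enspace.
\]
Thus $|\calR_t|\le(W|I|)^t$, and the number of copies is at most $\sum_{t<T}W(W|I|)^t\le2(W|I|)^T$. Since $W$ and $T$ are constants, the construction takes polynomial time, and (i) holds.

\paragraph{Correctness.}
Let $x$ be a stationary $\gamma$-discounted $(1-\delta)$-Nash equilibrium of $\Gamma'$ from $I'$. Assume for contradiction that no restriction of $x$ to a copy is a $\beta$-discounted $\rho$-Nash equilibrium of $\Gamma$ from $I$.

For a pool $R$, let $K(R)$ be the convex hull of the signatures of its states under $x$. This set is $\delta$-admissible. Indeed, the absorbing states contribute all points $(z,z)$, and all other states of $R$ belong to $I'$. Define the potential
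\[
  \Psi(R)=\sum_{z\in Z}\Phi_{K(R)}(z)\enspace.
\]

\begin{lemma}\label{lem:step}
  For every $t<T$ and $R\in\calR_t$ there is $R'\in\calR_{t+1}$ with $\Psi(R')\le\Psi(R)-n/m^2$.
\end{lemma}

\begin{proof}
  Let $K=K(R)$, and take $z$ and $w^0,\dots,w^n$ from Proposition~\ref{prop:simplex}. By Carath\'eodory's theorem, each $w^j$ is a convex combination of the signatures of at most $2n+1$ states of $R$. Round all weights but one down to multiples of $1/D$, and add the excess to the remaining weight. This gives a lottery $L_j$ over $R$ whose signature is within $\eta=2n/D=1/(12m^2)$ of $w^j$ in the maximum norm.

  The game $\Gamma'$ contains the copy belonging to $R$ and $L=(L_0,\dots,L_n)$. Let $y$ be the restriction of $x$ to it. By our assumption there is $k\in I$ for which the nonnegative vector $r$ given by $r_i=B_i^\beta(k,y)-V_i^\beta(k,y)$ has a coordinate larger than $\rho$. Let $R'=R\cup\{k_{R,L}\}$, and let $w'$ be the signature of $k_{R,L}$. Lemma~\ref{lem:copy}, with $\ell=\lambda/m$, gives $\bar w=(\bar v,\bar b)\in\conv\{w^0,\dots,w^n\}$ and $w^*=(\bar v,b^*)\in[0,1]^{2n}$ such that
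  \[
    b^*=\bar b+\frac\lambda{mn}\,r\qquad\text{and}\qquad\|w'-w^*\|_\infty\le\eta+1-\theta\le\frac1{6m^2}\enspace.
  \]

  We compare the values of $f_z$ at $\bar w$, $w^*$, and $w'$. First, Proposition~\ref{prop:simplex}(b) gives
  \[
    f_z(\bar w)\le\Phi_K(z)+\frac n{2m^2}\enspace.
  \]
  Second, the choice of $m$ in~\eqref{eq:parameters} says that $m\ge n^2/(\kappa\lambda\rho)$. Since $\bar b_i,b_i^*\le1$, we get
  \[
    f_z(\bar w)-f_z(w^*)=\kappa\sum_{i=1}^n\frac{\lambda r_i}{mn}\,(4-\bar b_i-b_i^*)\ge\frac{2\kappa\lambda\rho}{mn}\ge\frac{2n}{m^2}\enspace.
  \]
  Third, on $[0,1]^{2n}$ the absolute values of the partial derivatives of $f_z$ sum to at most $n(2+4\kappa)\le3n$. Hence
  \[
    f_z(w')\le f_z(w^*)+\frac n{2m^2}\enspace.
  \]
  Together these show that $\Phi_{K(R')}(z)\le f_z(w')\le\Phi_K(z)-n/m^2$. No other term of the potential increases, because $K(R')\supseteq K$.
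\end{proof}

By Equation~\eqref{eq:Phi}, every pool satisfies $0\le\Psi(R)<nm^n$. Applying Lemma~\ref{lem:step} $T$ times, beginning with $R_0$, lowers the potential by at least $Tn/m^2=nm^n$. This contradiction proves (ii) and completes the proof of Theorem~\ref{thm:amplification}.\qed

\section{Approximate Nash Equilibrium in 2-player games}

We now apply Theorem~\ref{thm:amplification} to obtain our main result.

\begin{theorem}\label{thm:main}
  There is a constant $c>0$ such that the following holds for all fixed rational $\eps,\gamma\in(0,1)$ with $1-\gamma\le c(1-\eps)^{10}$. Computing a stationary $\eps$-Nash equilibrium of a 2-player $\gamma$-discounted perfect information stochastic game is \PPAD-complete. It remains so for games with rewards in $\{0,1\}$ and at most two actions per state, in which control alternates between the players in every round.
\end{theorem}

\begin{proof}
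  Membership in \PPAD\ is known~\cite{DLMWY,JMS}, even for exact equilibria of these games~\cite[Theorem~1]{HN}. For hardness we start from the following result of Daskalakis, Golowich, and Zhang~\cite[Theorem~3.1]{DGZ}, in the form given by Hansen and Nie~\cite[Theorem~2]{HN}. There is a rational constant $\rho>0$ such that it is \PPAD-hard to compute a stationary $\rho$-Nash equilibrium of a 2-player $\frac12$-discounted perfect information game $\Gamma$ with at most two actions per state.

  We apply Theorem~\ref{thm:amplification} to $\Gamma$ with $n=2$, $\beta=\frac12$, $\delta=1-\eps$, and $I=S$, using $\gamma^2$ as the discount factor of $\Gamma'$. Here $m=\lceil\alpha/\delta^5\rceil\le2\alpha/\delta^5$, where $\alpha=27\cdot2^3\cdot36^2/\rho$. With $c=1/(192\alpha^2)$ we have
  \[
    1-\gamma^2\le2(1-\gamma)\le\frac{\delta^{10}}{96\alpha^2}\le\frac1{24m^2}\enspace,
  \]
  as~\eqref{eq:parameters} requires. The game $\Gamma'$ has perfect information, at most two actions per state, and rewards in $\{0,1\}$ that depend only on the state. From any stationary $\gamma^2$-discounted $\eps$-Nash equilibrium of $\Gamma'$ we obtain a $\rho$-Nash equilibrium of $\Gamma$ in polynomial time.

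  To make the players alternate, we split each round of $\Gamma'$ in two. Every state $k$ is replaced by a state $k^\circ$ of player~1, followed by states of player~2. If player~1 controls $k$, she chooses her action $a$ in $k^\circ$, and play moves to a state $(k,a)$ where player~2 has a single action. If player~2 controls $k$, then $k^\circ$ has a single action, which leads to a state where player~2 chooses $a$. In both cases play then moves to $l^\circ$ with the probability that $a$ leads from $k$ to $l$ in $\Gamma'$, and both rounds pay the reward of $k$. Strategies of the two games correspond to each other. Since $(1-\gamma)(1+\gamma)=1-\gamma^2$, the $\gamma$-discounted payoffs from $k^\circ$ equal the $\gamma^2$-discounted payoffs from $k$. An $\eps$-Nash equilibrium of the new game therefore gives one of $\Gamma'$.
\end{proof}

Hardness carries over to several other settings. It holds for any larger number of players, by adding players without choices. It holds for stationary perfect coarse correlated equilibria, which coincide with Nash equilibria under perfect information~\cite{DGZ}. It holds for every constant multiplicative guarantee, since $V_i\ge\delta B_i$ implies $B_i-V_i\le1-\delta$. Finally, it holds for undiscounted games that terminate with probability~$1$ and in which each player wants to reach a set of terminal states. For this, replace the discounting in $\Gamma'$ by a transition from each non-absorbing state to the absorbing state with rewards $(0,0)$.

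\subsection{Further Consequences}

Theorem~\ref{thm:main} asks for the equilibrium condition from all states. A constant number of them suffices under the PCP conjecture for \PPAD\ of Babichenko, Papadimitriou, and Rubinstein~\cite{BPR}. A proof of that conjecture has recently been announced~\cite{OpenAI}; we keep it as a hypothesis.

\begin{corollary}\label{cor:initial}
  Assume the PCP conjecture for \PPAD. For every $\eps<1$ there are $\gamma<1$ and an integer $s$ such that it is \PPAD-hard to compute a stationary $\eps$-Nash equilibrium from a given set of at most $s$ states in a 2-player $\gamma$-discounted perfect information game.
\end{corollary}

\begin{proof}
  Under the conjecture there is a rational $\rho>0$ for which it is \PPAD-hard, given a 2-player $\frac12$-discounted perfect information game and a distribution $\mu$ on its states, to find a stationary $x$ with $\Exp_{k\sim\mu}[B^{1/2}_i(k,x)-V^{1/2}_i(k,x)]\le2\rho$ for both players~\cite[Theorem~3.2]{DGZ}. Add a state $k_0$ with one action and zero rewards that leads to $\mu$. The condition then says that $x$ is a $\rho$-Nash equilibrium from $\{k_0\}$. Apply Theorem~\ref{thm:amplification} with $I=\{k_0\}$ and a rational $\delta\le1-\eps$. Then $|I'|\le2W^T$, which is a constant.
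\end{proof}

When simultaneous moves are allowed, the entire state space can have constant size.

\begin{corollary}\label{cor:states}
  Assume ETH for \PPAD. For every $\eps<1$ there are $\gamma<1$ and an integer $s$ such that computing a stationary $\eps$-Nash equilibrium of a 2-player $\gamma$-discounted stochastic game with at most $s$ states and $N$ actions per player requires time $N^{\log^{1-o(1)}N}$. This holds even if there are no cycles other than the loops at absorbing states.
\end{corollary}

\begin{proof}
  Rubinstein~\cite{Rubinstein} proved this lower bound, under the same hypothesis, for computing a $\rho$-Nash equilibrium of an $N\times N$ bimatrix game, for some constant $\rho>0$. View such a game as a stochastic game with one state and $\beta=0$, and apply Theorem~\ref{thm:amplification}. The game $\Gamma'$ has at most $4+2W^T$ states. As $\beta=0$, every transition from a copy leads to an absorbing state or to a copy from an earlier stage.
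\end{proof}

The last consequence concerns existence, and needs no complexity assumption.

\begin{corollary}\label{cor:pure}
  For every $\eps<1$ there is a 2-player discounted perfect information game that has no pure stationary $\eps$-Nash equilibrium.
\end{corollary}

\begin{proof}
  The 2-player perfect information game of Zinkevich, Greenwald, and Littman~\cite{ZGL}, with rewards scaled into $[0,1]$, has no pure stationary Nash equilibrium. It has finitely many pure stationary profiles, so for some rational $\rho>0$ none of them is a $\rho$-Nash equilibrium. Apply Theorem~\ref{thm:amplification} with $I=S$, and note that the restriction of a pure profile to a copy is pure.
\end{proof}

\section{Polynomial Time Approximation in $n$-player games}

Two simple algorithms show that the hypotheses of Theorem~\ref{thm:main} are needed. The first shows that $\gamma$ must tend to $1$ with $\eps$.

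\begin{proposition}\label{prop:myopic}
  In a $\gamma$-discounted perfect information game, let the controlling player of each state choose an action that maximizes her immediate reward. This profile is a $\gamma$-Nash equilibrium.
\end{proposition}

\begin{proof}
  No player can increase her reward in the first round by deviating. All later rounds together have weight $\gamma$, and rewards lie in $[0,1]$.
\end{proof}

Let $\eps^*(\gamma)$ be the supremum of those $\eps$ for which the 2-player problem with discount factor $\gamma$ is \PPAD-hard. Unless $\PPAD\subseteq\FP$, Theorem~\ref{thm:main} and Proposition~\ref{prop:myopic} give
\begin{equation}\label{eq:threshold}
  1-\gamma\ \le\ 1-\eps^*(\gamma)\ \le\ O\bigl((1-\gamma)^{1/10}\bigr)\qquad\text{as }\gamma\to1\enspace.
\end{equation}

The second algorithm shows that one initial state is not enough. It is an analogue of the bound $1-\frac1n$ for strategic form games~\cite{BGR,HRS}.

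\begin{proposition}\label{prop:single}
  Given an $n$-player perfect information game, a rational discount factor $\gamma<1$, and a state $k_0$, one can compute in polynomial time a stationary $(1-\frac1n)$-Nash equilibrium from $\{k_0\}$.
\end{proposition}

\begin{proof}
  Regard the game as a Markov decision process in which a single agent makes all choices. Consider the polytope of vectors $\mu\ge0$, indexed by pairs of a state and an action, with
  \[
    \sum_a\mu(l,a)=(1-\gamma)\,[l=k_0]+\gamma\sum_{k,a}\mu(k,a)\,q(l\mid k,a)\qquad\text{for all }l\in S\enspace.
  \]
  The normalized discounted state-action frequencies of any strategy profile, started in $k_0$, lie in this polytope. Conversely, each of its points $\mu$ gives the frequencies of the stationary policy that in state $k$ plays $a$ with probability proportional to $\mu(k,a)$, and plays arbitrarily if these numbers all vanish~\cite[Section~6.9]{Puterman}. Under perfect information such a policy is a stationary strategy profile. The payoff of player $i$ is the linear function $\sum_{k,a}\mu(k,a)u_i(k,a)$.

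  Use linear programming to find a point $\mu^i$ that maximizes the payoff of player $i$, and let $U_i\le1$ be the maximum. Let $x$ be the stationary profile given by $\frac1n\sum_i\mu^i$. As rewards are nonnegative, $V_i^\gamma(k_0,x)\ge U_i/n$. No profile gives player $i$ more than $U_i$, so $B_i^\gamma(k_0,x)\le U_i$. The difference is at most $1-\frac1n$.
\end{proof}

\section{Conclusion}

We have shown that stationary Nash equilibria of two-player perfect information stochastic games admit no nontrivial constant approximation in polynomial time, unless $\PPAD\subseteq\FP$. Several quantitative questions remain. One is the correct exponent in~\eqref{eq:threshold}. Another is the threshold at a particular discount factor such as $\frac12$, where our reduction does not improve the constant of Hansen and Nie. Our reduction has degree polynomial in $1/(1-\eps)$, and we do not know whether hardness persists when $1-\eps$ is inverse polynomial in the size of the game. The construction also relies on random transitions, so the threshold for deterministic games is open. Finally, for a single initial state and two players, it would be interesting to know whether the guarantee $\frac12$ of Proposition~\ref{prop:single} can be improved.

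\end{document}
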